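\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem{Conj}{Conjecture}
\newtheorem{Pty}{Property}
\newtheorem*{Conv}{Convention}
\newtheorem*{Rq}{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\rH}{\tilde{\mathrm{H}}}

\begin{document}
\title[A 3-polyGEM with vanishing fourth powers]{A 3-polyGEM with vanishing fourth powers in mod 2 cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Serre, of Lannes and Schwartz, and of F\'elix, Halperin, Lemaire and Thomas preceded Grodal's conjecture that the reduced mod $2$ cohomology of a simply connected polyGEM of finite type, when nonzero, contains a non-nilpotent class. In 2003, D.~Jiang disproved the conjecture with a stable $3$-polyGEM built by an infinite induction.

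We give a short proof of Jiang's theorem. Our example is defined by one formula, it is an infinite loop space, and all its classes of positive degree satisfy $x^4=0$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\HH^*X$ and $\rH^*X$ denote the cohomology and the reduced cohomology of $X$ with coefficients in $\F$. We call $X$ {\bf of finite type} if every $\HH^mX$ is finite, and we call $\rH^*X$ {\bf nilpotent} if each of its elements is nilpotent.

The subject starts with a result of 1953.

\begin{Thm}\label{Serre}
(Serre, \cite{Serre}) If $X$ is simply connected and $\rH^*X$ is finite and nonzero, then $2$ fails to act invertibly on infinitely many of the groups $\pi_mX$. \hfill$\Box$
\end{Thm}

McGibbon and Neisendorfer \cite{McN} showed that infinitely many of these groups contain an element of order $2$. Lannes and Schwartz \cite{LS} showed that the conclusion of Theorem \ref{Serre} persists for $X$ of finite type when $\rH^*X$ is only assumed nonzero and nilpotent. So one may ask what happens when finite Postnikov towers are replaced by the following larger class of spaces.

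\begin{Def}
(cf.\ \cite{Farjoun}, \cite{Jiang}) A {\bf $1$-polyGEM} is a product of spaces $K(\pi,m)$, with $m\geq1$, with $\pi=\mathbb Z$ or $\mathbb Z/2^h$ ($1\leq h\leq\infty$), and with finitely many factors for each $m$. Every $1$-polyGEM is declared {\bf stable}. A {\bf $k$-polyGEM} is the homotopy fibre of a map from a $(k-1)$-polyGEM to a $1$-polyGEM. It is {\bf stable} when the source is stable and the map is an H-map.
\end{Def}

Let $X$ be a simply connected polyGEM of finite type with $\rH^*X\neq0$. By F\'elix, Halperin, Lemaire and Thomas \cite{FHLT}, its Lusternik--Schnirelmann category is infinite. By Grodal \cite[6.5]{Grodal}, its cohomology is not locally finite over the Steenrod algebra. A stronger statement was expected.

\begin{Conj}
(Grodal, \cite[6.1]{Grodal}) For such a space $X$, the algebra $\rH^*X$ is not nilpotent.
\end{Conj}

It is false.

\begin{Thm}\label{Jiang}
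(Jiang, \cite[\S3]{Jiang}) For every $l\geq2$, some $(2l-1)$-connected stable $3$-polyGEM has nonzero nilpotent reduced cohomology.
\end{Thm}

Jiang's proof, the only one we know of, makes the polynomial generators of a product of two-stage spaces $E_n$ nilpotent one degree at a time, and then passes to a limit. It relies on Milgram's description \cite{Milgram} of the Hopf algebras $\HH^*E_n$, on an inductive control of Hopf kernels, and on the action of the Steenrod algebra on the Eilenberg--Moore filtration.

Our aim is to prove Theorem \ref{Jiang} without any of these steps. We keep two ideas of Jiang: the spaces $E_n$ are the building blocks, and a class is made nilpotent by equating it with the square-zero bottom class of another block. The new points are these. First, one class for each block is enough, and an Adem relation supplies it. Second, we do not look for generators of $\HH^*X$ at all. We factor a map that is zero in reduced cohomology as $\Omega G\to F\to X$, where each arrow has a kernel in cohomology whose elements square to zero. This gives the uniform bound $x^4=0$.

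Section 2 contains two lemmas, one on the spaces $E_n$ and one on restriction to a fibre. Section 3 defines the example and proves the theorem. None of the results quoted above is used.

\section{Preliminaries}

\begin{Conv}
We write $K_n=K(\F,n)=\Omega^\infty\Sigma^nH\F$, with fundamental class $\iota_n$. An infinite loop map is $\Omega^\infty$ of a map of spectra. Sums, products and homotopy fibres of such maps are formed in spectra.
\end{Conv}

Besides the Cartan formula and the Adem relations, we use three standard facts.

\begin{itemize}
\item {\bf Serre's computation} \cite{Serre}. The algebra $\HH^*K_n$ is polynomial on the primitive classes $Sq^I\iota_n$, with $I$ admissible of excess $<n$.

\item {\bf Freeness} \cite[3.9, 4.4]{MM}. If a morphism of connected graded Hopf algebras over $\F$ is injective on primitives, then it is injective, and its target is a free module over its source.

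\item {\bf The Eilenberg--Moore spectral sequence} \cite{EM}, \cite{SmithEM}. Let $g:Y\to K$ be a map of connected spaces of finite type, with $K$ simply connected, and let $i:Z\to Y$ be its homotopy fibre. There is a convergent spectral sequence of algebras
$$\mathcal E_2^{-s,*}=\mathrm{Tor}_s^{\HH^*K}(\HH^*Y,\F)\ \Longrightarrow\ \HH^*Z,$$
in which $d_r$ has bidegree $(r,1-r)$. The map $i^*$ is the composite $\HH^*Y\to\mathcal E_2^{0,*}\to\mathcal E_\infty^{0,*}\subset\HH^*Z$.
\end{itemize}

\begin{Def}
For $n\geq2$, the {\bf Milgram space} $E_n$ is defined by the fibre sequence of infinite loop maps
$$\begin{CD}
K_{2n-1} @>{j_n}>> E_n @>{p_n}>> K_n @>{Sq^n}>> K_{2n}.
\end{CD}$$
Its homotopy groups are $\F$ in degrees $n$ and $2n-1$, and zero otherwise. Since $Sq^n\iota_n=\iota_n^2$, the class $p_n^*\iota_n$ has square zero.
\end{Def}

These spaces appear in work of Kristensen \cite{Kristensen}, Brown and Peterson \cite{BP}, and Milgram \cite{Milgram}. We need only two classical observations about them. The second is the usual construction of a secondary operation from a relation.

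\begin{Lem}\label{blocks}
1. There is a pointed map $s_n:\Omega K_n\to\Omega E_n$ with $\Omega p_n\circ s_n\simeq\mathrm{id}$.

2. There is an infinite loop map $\lambda_n:E_n\to K_{4n-2}$ with $\lambda_n j_n\simeq Sq^{2n-1}$. It is zero on homotopy groups.
\end{Lem}

\begin{proof}
1. The space $\Omega E_n$ is the fibre of the map $K_{n-1}\to K_{2n-1}$ representing $Sq^n\iota_{n-1}$. This class is zero by instability.

2. The spectrum defining $E_n$ is the cofibre of $Sq^n:\Sigma^{n-1}H\F\to\Sigma^{2n-1}H\F$. The Adem relation
$$Sq^{2n-1}Sq^n=\sum_{c=0}^{n-1}\binom{n-c-1}{2n-2c-1}Sq^{3n-1-c}Sq^c=0$$
shows that $Sq^{2n-1}:\Sigma^{2n-1}H\F\to\Sigma^{4n-2}H\F$ extends over this cofibre. Apply $\Omega^\infty$ to an extension. The last assertion holds because $\pi_{4n-2}E_n=0$.
\end{proof}

The next lemma follows from an easy case of L.~Smith's collapse theorem \cite[\S2]{Smith}, a theorem which Jiang also uses. We prove the case we need, by Smith's method.

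\begin{Lem}\label{square}
Let $K$ be a product of spaces $K_m$, $m\geq2$, with finitely many factors for each $m$. Let $g:Y\to K$ be an infinite loop map, with $Y$ connected of finite type, and let $i:Z\to Y$ be its homotopy fibre. Assume that $(g^*\iota)^2=0$ for the fundamental class $\iota$ of each factor of $K$. Then, for $y\in\HH^*Y$,
$$i^*y=0\quad\Longrightarrow\quad y^2=0.$$
\end{Lem}

\begin{proof}
By Serre's computation, $\HH^*K$ is the symmetric algebra on a vector space $V$ spanned by primitive classes $Sq^I\iota$. Put $W=g^*V$. Its elements are primitive, and they have square zero because $(Sq^ka)^2=Sq^{2k}(a^2)$. So the exterior algebra $\Lambda(W)$, whose space of primitives is $W$, maps to $\HH^*Y$ as a Hopf algebra. By the freeness theorem, $\HH^*Y$ is a free $\Lambda(W)$-module.

Choose a homogeneous basis $(v_\alpha)$ of $V$ such that the nonzero classes $w_\alpha=g^*v_\alpha$ form a basis of $W$. By the Koszul resolution, the algebra $\mathcal E_2$ is the homology of $\HH^*Y\otimes_{\Lambda(W)}C$, where
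$$C=\Lambda(W)\otimes\bigotimes_\alpha\Lambda(u_\alpha),\qquad du_\alpha=w_\alpha,$$
and $u_\alpha$ lies in column $-1$. By freeness, $\mathcal E_2=\HH^*Y\otimes_{\Lambda(W)}H(C)$. Now $C$ is a tensor product with one factor for each $\alpha$. If $w_\alpha=0$, the factor is $\Lambda(u_\alpha)$ with zero differential. Otherwise it is $\Lambda(w_\alpha,u_\alpha)$, whose homology has basis $1$, $w_\alpha u_\alpha$.

Hence $\mathcal E_2$ is generated as an algebra by its columns $0$ and $-1$. Every $d_r$ with $r\geq2$ vanishes on these columns, so $\mathcal E_2=\mathcal E_\infty$. In particular $\mathcal E_2^{0,*}=\HH^*Y/(W)$ injects into $\HH^*Z$. If $i^*y=0$, then $y$ is a finite sum $\sum y_\alpha w_\alpha$, and $y^2=\sum y_\alpha^2w_\alpha^2=0$.
\end{proof}

\section{The construction of the counterexample}

We prove the following statement. For $n=2l$ it contains Theorem \ref{Jiang}.

\begin{Thm}\label{main}
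For every $n\geq2$ there is an $(n-1)$-connected stable $3$-polyGEM $X$ of finite type, which is an infinite loop space, such that $\HH^nX\neq0$ and
$$x^4=0\qquad\text{for all }x\in\rH^*X.$$
\end{Thm}

\subsection{The construction of the space $X$}

Put $n_0=n$ and $n_{k+1}=4n_k-2$. With all products taken over $k\geq0$, set
$$P=\prod E_{n_k},\qquad A=\prod K_{n_k},\qquad B=\prod K_{2n_k-1},\qquad G=\prod K_{n_{k+1}}.$$
The maps $j_{n_k}$ and $p_{n_k}$ give a fibre sequence $B\xrightarrow{j}P\xrightarrow{p}A$. Both $\lambda_{n_k}$ and $p_{n_{k+1}}$ take values in $K_{n_{k+1}}$, so we can define an infinite loop map
$$f:P\to G,\qquad f(e_0,e_1,\dots)=\bigl(\lambda_{n_k}(e_k)+p_{n_{k+1}}(e_{k+1})\bigr)_{k\geq0}.$$
The space $X$ is its homotopy fibre. We name the maps in the fibre sequence as follows:
$$\begin{CD}
\Omega P @>{\Omega f}>> \Omega G @>{\partial}>> X @>{i}>> P @>{f}>> G.
\end{CD}$$

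\subsection{The properties of the construction}

\begin{Pty}\label{P1}
The infinite loop space $X$ is an $(n-1)$-connected stable $3$-polyGEM of finite type, and $\HH^nX=\F$.
\end{Pty}

\begin{proof}
The space $P$ is the fibre of the H-map $\prod Sq^{n_k}:A\to\prod K_{2n_k}$ between $1$-polyGEMs. As $f$ is an H-map to a $1$-polyGEM, $X$ is a stable $3$-polyGEM. Since $G$ is $(n+1)$-connected, $\pi_mX=\pi_mP$ for $m\leq n$. This group is $0$ for $m<n$ and $\F$ for $m=n$, so the Hurewicz theorem gives $\HH^nX=\F$. Finally, $X$ is simply connected and each of its homotopy groups is finite, so it is of finite type.
\end{proof}

\begin{Pty}\label{P2}
The map $\partial^*:\rH^*X\to\rH^*\Omega G$ is zero.
\end{Pty}

\begin{proof}
Using Lemma \ref{blocks}.1, define
$$s:\Omega G\to\Omega P,\qquad s(\gamma_0,\gamma_1,\dots)=\bigl(*,\,s_{n_1}(\gamma_0),\,s_{n_2}(\gamma_1),\,\dots\bigr).$$
On homotopy groups, the $\lambda_{n_k}$ are zero and the $\Omega p_{n_k}\circ s_{n_k}$ are identities. So $\Omega f\circ s$ induces the identity on $\pi_*\Omega G$, and hence an isomorphism in cohomology. Its composite with $\partial$ is null, because $\partial\circ\Omega f$ is.
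\end{proof}

Let $F$ be the homotopy fibre of $pi:X\to A$, with inclusion $b:F\to X$.

\begin{Pty}\label{P3}
There is a fibre sequence of infinite loop maps $\Omega G\xrightarrow{a}F\xrightarrow{q}B$ with $ba\simeq\partial$. Moreover $F\simeq\prod E_{2n_k-1}$, with $q$ corresponding to $\prod p_{2n_k-1}$.
\end{Pty}

\begin{proof}
Since $B$ is the fibre of $p$, the space $F$ is the homotopy pullback of $i:X\to P$ along $j:B\to P$. So $F$ is the fibre of $fj$, and we have a map of fibre sequences
$$\begin{CD}
\Omega G @>{a}>> F @>{q}>> B @>{fj}>> G\\
@| @V{b}VV @V{j}VV @|\\
\Omega G @>{\partial}>> X @>{i}>> P @>{f}>> G.
\end{CD}$$
As $pj$ is null, Lemma \ref{blocks}.2 gives $fj\simeq\prod Sq^{2n_k-1}$. The fibre of this map is $\prod E_{2n_k-1}$ by definition.
\end{proof}

\subsection{The cohomology of $X$}

The spaces $F$ and $X$ are connected and of finite type. The fundamental classes of $B$ have square zero in $\HH^*F$, by Property \ref{P3}. Those of $A$ have square zero in $\HH^*P$, and so in $\HH^*X$. Therefore Lemma \ref{square} applies to both of the fibre sequences
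$$\Omega G\xrightarrow{\ a\ }F\xrightarrow{\ q\ }B\qquad\text{and}\qquad F\xrightarrow{\ b\ }X\xrightarrow{\ pi\ }A.$$

Let $x\in\rH^*X$. By Properties \ref{P2} and \ref{P3}, $a^*(b^*x)=\partial^*x=0$. The lemma for the first sequence gives $b^*(x^2)=(b^*x)^2=0$. The lemma for the second, applied to $x^2$, gives $x^4=0$. Together with Property \ref{P1}, this proves Theorem \ref{main}. \hfill$\Box$

\begin{Rq}
The proof of Property \ref{P2} also shows that $f$ is onto on homotopy groups. It follows that $\pi_mX=\F$ for $m=n$ and for $m=2n_k-1$ ($k\geq0$), and that $\pi_mX=0$ otherwise. There are infinitely many nonzero groups, as the theorem of Lannes and Schwartz requires.
\end{Rq}

\end{document}
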